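\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
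\newtheorem{claim}{Claim}
\newtheorem{hyp}{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title{On the classification of quasi-periodic cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines when analytic $\SL(2,\R)$ cocycles over a Diophantine rotation of the circle can be classified up to analytic conjugacy. Subcritical cocycles with an exponentially resonant rotation number cannot be classified by countable structures, nor by the orbits of any Polish group action, and they are the only obstruction. Classification by countable structures also fails for several frequencies, for $\SU(2)$, and for much coarser relations, such as measurable conjugacy and Lyapunov equivalence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

Floquet~\cite{Floquet} proved that a linear differential system with periodic coefficients acquires constant coefficients after a periodic change of variables. Periodic systems are thereby classified by the conjugacy class of one matrix. In discrete time, the quasi-periodic counterpart of such a system is a \emph{cocycle}: a map $A$ from the torus $\T^d=\R^d/\Z^d$ to a matrix group $G$, regarded as the skew product $(x,y)\mapsto(x+\alpha,A(x)y)$ over a minimal translation. A change of variables $B:\T^d\to G$ turns $A$ into the \emph{conjugate} cocycle
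\[
(B*A)(x)=B(x+\alpha)A(x)B(x)^{-1},
\]
and $A$ is \emph{reducible} if it is conjugate to a constant. Eliasson~\cite{Eliasson92,Eliasson02} showed that reducibility can fail arbitrarily close to the constants, even when $\alpha$ is Diophantine.

This leaves the problem of deciding what, if anything, replaces the Floquet matrix as a complete invariant. For $G=\SL(2,\R)$, the first candidates are the Lyapunov exponent and the fibered rotation number; see the survey~\cite{FayadKrikorian}. For $G=\SU(2)$, Karaliolios~\cite{Kar15} described the smooth conjugacy classes near the constants by the infinitely many parameters of a KAM normal form, modulo an equivalence of parameter sequences, and he showed that each class is dense there. We prove that no such description can be turned into a classification by countable invariants. For analytic $\SL(2,\R)$ cocycles with one Diophantine frequency, we also locate exactly the cocycles that resist classification.

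For those cocycles, the starting point is Avila's global theory~\cite{Avila15}. A cocycle is \emph{subcritical} if its holomorphic extension has zero Lyapunov exponent on all circles near the real one; otherwise it is critical, supercritical or uniformly hyperbolic. Subcritical cocycles are almost reducible~\cite{Avila23}, hence homotopic to a constant, and so they have a rotation number $\rho$. Let $\cS_\rho$ be the set of subcritical cocycles with rotation number $\rho$. The resonances of $\rho$ are measured by
\[
\delta(\alpha,\rho)=\limsup_{|k|\to\infty}\frac{-\ln\|2\rho-k\cdot\alpha\|_\T}{|k|}\in[0,\infty],
\]
where $k\in\Z^d$, $|k|=\sum_i|k_i|$, and $\|\cdot\|_\T$ is the distance to $\Z$. Confirming a conjecture of Jitomirskaya, Ge, You and Zhou~\cite[Theorem~1.2]{GYZ} proved that a cocycle which is subcritical on the strip $|\im z|<h$ is reducible if $\delta(\alpha,\rho)<2\pi h$. Above this threshold, Li, You and Zhou~\cite[Section~1.4]{LYZ} found non-reducible cocycles near the constants. Non-reducibility alone says nothing about the existence of other normal forms, and that is the question treated here.

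Section~\ref{s:classification} recalls how such a question is made precise. An equivalence relation is \emph{Borel reducible} to another if the classes of the second can be assigned, in a Borel way, as complete invariants for the first. Hjorth's theory of turbulence~\cite{Hjorth} excludes countable structures as invariants, and therefore also real numbers, countable sets of real numbers, countable groups and graphs. It was applied to ergodic transformations by Foreman and Weiss~\cite{ForemanWeiss}; for anti-classification results on diffeomorphisms, see Foreman and Gorodetski~\cite{ForemanGorodetski} and Peng~\cite{Peng}. A theorem of Kechris and Louveau~\cite{KechrisLouveau} excludes the larger supply of invariants given by the orbits of arbitrary Polish group actions.

Section~\ref{s:class} isolates two hypotheses on a compact family of objects, one for each of these obstructions. As a first illustration, they are verified in Section~\ref{s:diagonal} for diagonal cocycles over exponentially Liouville rotations.

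Section~\ref{s:space} introduces the spaces of cocycles and the conjugations attached to a resonance. The main construction is in Section~\ref{s:resonant}. It is a version of the fibered Anosov--Katok method of Karaliolios~\cite{Kar14}, which Karaliolios, Xu and Zhou~\cite{KXZ} developed for $\SL(2,\R)$. As in those papers, each resonance contributes a free parameter. What we add is a way to place a whole product of parameter sets inside any given non-meager set, and to read each parameter from one iterate of the cocycle, whichever coordinates are used. Section~\ref{s:equations} carries the conclusions over to Schr\"odinger cocycles and to differential systems.

Section~\ref{s:hyperbolic} is a complement. It shows that the remaining one-frequency cocycles can be classified, with invariants no more complicated than those of the relation $E_0$ of eventual equality of binary sequences.

Together, these sections give the following answer.

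\begin{theorem}\label{t:one}
Let $\alpha\in\R$ be Diophantine, and let $E$ be analytic conjugacy of real analytic cocycles $\T\to\SL(2,\R)$.
\begin{enumerate}[\textup{(}i\textup{)}]
\item If $\delta(\alpha,\rho)>0$, then the restriction of $E$ to $\cS_\rho$ is not classifiable by countable structures, and it is not Borel reducible to the orbit relation of any Polish group action.
\item If $\delta(\alpha,\rho)=0$, then $\cS_\rho$ meets only finitely many classes of $E$.
\item On the cocycles that are not subcritical, $E$ is Borel bireducible with $E_0$.
\end{enumerate}
\end{theorem}

Part~(ii) is a consequence of~\cite{GYZ}, stated for completeness. Part~(i) is the main result. It is a case of the next theorem, which holds for every minimal translation of $\T^d$. Here $R_\rho$ is the rotation of angle $2\pi\rho$, and $\cA_h$ is the Polish group of maps $\T^d\to G$ that extend holomorphically to the strip of half-width $h$ and continuously to its closure.

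\begin{theorem}\label{t:general}
Let $G$ be $\SL(2,\R)$ or $\SU(2)$, and suppose that $\delta(\alpha,\rho)>2\pi h>0$. Let $\cA$ be $\cA_h$ or $C^\infty(\T^d,G)$, let $\Gamma$ be an open subgroup of $\cA$, and let $\cX$ be the closure of $\Gamma*R_\rho$ in $\cA$. Let $\cC$ be a non-meager Borel subset of $\cX$.
\begin{enumerate}[\textup{(}i\textup{)}]
\item An equivalence relation on $\cC$ is not classifiable by countable structures if it contains conjugacy by elements of $\cA$ and is contained in one of the following relations:
\begin{enumerate}[\textup{(}a\textup{)}]
\item measurable conjugacy;
\item for $G=\SL(2,\R)$, Lyapunov equivalence;
\item for $G=\SL(2,\R)$, topological conjugacy of the skew products on $\T^d\times\R P^1$;
\item for $G=\SU(2)$, spectral isomorphism of the skew products on $\T^d\times\SU(2)$.
\end{enumerate}
\item If $\cA=\cA_h$, then analytic conjugacy on $\cC$ is not Borel reducible to the orbit relation of any Polish group action.
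\end{enumerate}
\end{theorem}

By a density theorem of Krikorian~\cite{Krikorian}, for almost every $\alpha\in\T$, part~(i) applies to every non-meager Borel subset of $C^\infty(\T,\SU(2))$. So discarding a meager set of exceptional cocycles does not make the rest classifiable.

\section{Classification and turbulence}\label{s:classification}

Let $E$ and $F$ be equivalence relations on standard Borel spaces. We write $E\le_BF$, and say that $E$ is \emph{Borel reducible} to $F$, if some Borel map $\theta$ satisfies
\[
x\,E\,x'\iff\theta(x)\,F\,\theta(x').
\]
They are \emph{Borel bireducible} if also $F\le_BE$. The relation $E$ is \emph{classifiable by countable structures} if it is Borel reducible to isomorphism of the structures on $\N=\{1,2,\dots\}$ in some countable language. The latter is the orbit relation of a continuous action of the permutation group $S_\infty$ on a Polish space.

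Let a Polish group act continuously on a Polish space. Given an open set $U$ and an identity neighborhood $V$, the \emph{local orbit} of $x\in U$ consists of the points reached from $x$ by successively applying elements of $V$ without leaving $U$. The action is \emph{turbulent} if its orbits are dense and meager and its local orbits are somewhere dense.

\begin{theorem}[{Hjorth~\cite[Theorem~3.18]{Hjorth}}]\label{t:Hjorth}
If a Borel map takes the orbits of a turbulent action into orbits of a Polish $S_\infty$-space, then it takes some comeager set into a single orbit.
\end{theorem}

Two elements $\xi,\xi'$ of $\{0,1\}^{\N\times\N}$ are \emph{$E_1$-equivalent} if $\xi(n,\cdot)=\xi'(n,\cdot)$ for all but finitely many $n$.

\begin{theorem}[{Kechris--Louveau~\cite[Theorem~4.2]{KechrisLouveau}}]\label{t:KL}
The relation $E_1$ is not Borel reducible to the orbit relation of any Borel action of a Polish group.
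\end{theorem}

Section~\ref{s:hyperbolic} uses three more facts. The orbit relation of a Borel action of $\C^\times\times\Z$ is Borel reducible to $E_0$, because this group is locally compact, compactly generated and of polynomial growth \cite[Theorem~1.16]{JKL}. The orbit relation of an irrational rotation of $\T$ is Borel bireducible with $E_0$ \cite[Theorem~7.1]{DJK}. Finally, a Borel subset of a product of Polish spaces with $\sigma$-compact sections has a Borel projection and a Borel uniformization; this is the Arsenin--Kunugui theorem \cite[Theorem~18.18]{Kechris}.

\section{A class of unclassifiable relations}\label{s:class}

Fix a sequence of pairs $(n_j,i_j)\in\N\times\N$, with $n_j\le j$, in which every pair occurs infinitely often. Suppose given real numbers $a>0$, $\ell_j\ge1$ and $\kappa_j\ge j^2$. Let $N_j$ be the least integer such that
\begin{equation}\label{N_j}
N_j\ge j^2,\qquad j\ell_j/N_j\le e^{-a\kappa_j},
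\end{equation}
and put
\[
\tau_j=e^{-\kappa_j/n_j},\qquad T_j=\{\,i\ell_j/N_j\mid i=0,\dots,N_j\,\}\cup\{\tau_j\}.
\]
Thus $\tau_j\le e^{-j}$, and $T_j$ is a finite subset of $[0,\ell_j]$ determined by $j$, $a$, $\ell_j$ and $\kappa_j$. Let $P=\prod_jT_j$. Let $E$ be an equivalence relation on a standard Borel space $X$, and let $\Phi:P\to X$ be a Borel map.

\begin{hyp}\label{h:turbulent}
For all $t,t'\in P$:
\begin{enumerate}[(i)]
\item if $|t_j-t'_j|\le e^{-a\kappa_j}$ for all large $j$, then $\Phi(t)\,E\,\Phi(t')$; and
\item if $t_j=0$ and $t'_j=\ell_j$ for infinitely many $j$, then $\Phi(t)$ and $\Phi(t')$ are not $E$-equivalent.
\end{enumerate}
\end{hyp}

\begin{prop}\label{p:turbulent}
Under Hypothesis~\ref{h:turbulent}, $E$ is not classifiable by countable structures.
\end{prop}

\begin{proof}
We use one of the $c_0$-equalities studied by Farah~\cite{Farah}. Let $Y=\prod_j\Z/2N_j\Z$. For $\zeta\in Y$, let $|\zeta_j|\in\{0,\dots,N_j\}$ be the distance from $\zeta_j$ to $0$. The subgroup
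\[
Y_0=\{\,\zeta\in Y\mid|\zeta_j|/j\to0\,\}
\]
is Polish for the norm $\sup_j|\zeta_j|/j$, and it acts continuously on $Y$ by translation.

This action is turbulent. Its orbits are dense because $Y_0$ contains the finitely supported sequences. They are meager because $N_j/j\to\infty$, so that $Y_0$ misses the comeager set where $\zeta_j=N_j$ infinitely often. Given an open set $U\ni\zeta$ and $\epsilon>0$, choose $m>1/\epsilon$ such that $U$ contains the cylinder of points that agree with $\zeta$ in the first $m$ coordinates. The generators of the factors with $j>m$ have norm less than $\epsilon$ and preserve this cylinder. Hence the local orbit of $\zeta$ is dense in it.

Define a continuous map $t:Y\to P$ by $t(\zeta)_j=|\zeta_j|\ell_j/N_j$. By~\eqref{N_j} and Hypothesis~\ref{h:turbulent}-(i), $\Phi\circ t$ takes orbits of $Y_0$ into classes of $E$. If $E$ were classifiable by countable structures, then Theorem~\ref{t:Hjorth} would give a comeager set $Y_1\subseteq Y$ mapped into one class. But the pairs $(\zeta,\zeta')$ with $\zeta_j=0$ and $\zeta'_j=N_j$ for infinitely many $j$ form a dense $G_\delta$ subset of $Y\times Y$. One of them lies in $Y_1\times Y_1$, which contradicts Hypothesis~\ref{h:turbulent}-(ii).
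\end{proof}

\begin{hyp}\label{h:E_1}
For $t,t'\in\prod_j\{0,\tau_j\}$, we have $\Phi(t)\,E\,\Phi(t')$ if and only if there is $c>0$ such that $|t_j-t'_j|\le e^{-c\kappa_j}$ for all large $j$.
\end{hyp}

\begin{prop}\label{p:E_1}
Under Hypothesis~\ref{h:E_1}, $E_1\le_BE$. Therefore $E$ is not Borel reducible to the orbit relation of any Polish group action.
\end{prop}

\begin{proof}
For $\xi\in\{0,1\}^{\N\times\N}$, let $t(\xi)_j=\xi(n_j,i_j)\tau_j$. If $\xi$ and $\xi'$ differ only in rows of index at most $n$, then $|t(\xi)_j-t(\xi')_j|\le e^{-\kappa_j/n}$ for all $j$. If they differ in row $n$, then $|t(\xi)_j-t(\xi')_j|=e^{-\kappa_j/n}$ for infinitely many $j$. So, when they differ in infinitely many rows, no $c>0$ is as in Hypothesis~\ref{h:E_1}. Thus $\Phi\circ t$ reduces $E_1$ to $E$, and Theorem~\ref{t:KL} applies.
\end{proof}

\section{Diagonal cocycles}\label{s:diagonal}

The simplest instance of Hypotheses~\ref{h:turbulent} and~\ref{h:E_1} comes from the cohomological equation. It also shows that Theorem~\ref{t:one}-(iii) needs an arithmetic condition. For $z\in\C^\times$, let $\Delta(z)$ be the diagonal matrix with entries $z$ and $z^{-1}$.

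\begin{prop}\label{p:diagonal}
Let $\alpha\in\R$ be irrational, with $\delta(\alpha,0)>0$. Then analytic conjugacy of uniformly hyperbolic analytic $\SL(2,\R)$ cocycles is neither classifiable by countable structures nor Borel reducible to the orbit relation of a Polish group action.
\end{prop}

\begin{proof}
Choose $b>0$ and increasing integers $k_j\ge j^2$ with $\epsilon_j:=\|k_j\alpha\|_\T\le e^{-bk_j}$. Take $a=\ell_j=1$ and $\kappa_j=k_j$. For $t\in P$, let
\[
\varphi_t(x)=1+\sum_jt_j\epsilon_j\cos2\pi k_jx,\qquad\Phi(t)=\Delta(e^{\varphi_t}).
\]
The Birkhoff averages of $\varphi_t$ tend uniformly to $1$, so $\Phi(t)$ is uniformly hyperbolic. A continuous conjugacy from $\Phi(t)$ to $\Phi(t')$ preserves the stable and unstable directions. Hence it equals $\pm\Delta(e^\psi)$, where
\[
\psi(x+\alpha)-\psi(x)=\varphi_{t'}(x)-\varphi_t(x).
\]
This equation forces the Fourier coefficients $\hat\psi(\pm k_j)$ to have modulus between $|t_j-t'_j|/4\pi$ and $|t_j-t'_j|/8$, and the other non-constant ones to vanish. So it has an analytic solution exactly when $|t_j-t'_j|\le e^{-ck_j}$ for some $c>0$ and all large $j$. Both hypotheses follow.
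\end{proof}

\section{The space of cocycles}\label{s:space}

From now on, $\alpha\in\R^d$ is such that $1,\alpha_1,\dots,\alpha_d$ are rationally independent, and $G$ is $\SL(2,\R)$ or $\SU(2)$. Matrices carry the operator norm. Let
\[
S_h=\{\,z\in\C^d/\Z^d\mid|\im z_i|\le h\text{ for all }i\,\},
\]
and let $\|\cdot\|_h$ be the supremum norm on $S_h$. If $F$ is continuous on $S_h$ and holomorphic inside, then
\begin{equation}\label{Fourier}
\|\hat F(k)\|\le\|F\|_h\,e^{-2\pi|k|h}.
\end{equation}
The group $\cA_h$ consists of such maps with values in $\SL(2,\C)$ that send $\T^d$ into $G$. Inversion only permutes the entries and changes signs, and it preserves $\|\cdot\|_h$ and the $C^r$ norms. Each of the Polish groups $\cA_h$ and $C^\infty(\T^d,G)$ acts continuously on itself by $(B,A)\mapsto B*A$. The iterates
\[
A_q(x)=A(x+(q-1)\alpha)\cdots A(x+\alpha)A(x)
\]
depend continuously on $A$, and
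\begin{equation}\label{iterate}
(B*A)_q(x)=B(x+q\alpha)A_q(x)B(x)^{-1}.
\end{equation}

Let $\sigma=1$ if $G=\SL(2,\R)$, and $\sigma=i$ if $G=\SU(2)$. Put
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad R_\theta=e^{2\pi\theta J},\quad g(\tau)=e^{\sigma\tau H}.
\]
For real $\theta$ and $\tau$, both $R_\theta$ and $g(\tau)$ belong to $G$. Moreover $R_{1/4}=J$, $JH=-HJ$ and $Jg(\tau)J^{-1}=g(-\tau)$. For $k\in\Z^d$ and $\tau\in\R$, define
\[
b_{k,\tau}(x)=R_{k\cdot x/2}\,g(\tau)\,R_{-k\cdot x/2}.
\]
This map is $\Z^d$-periodic, and $\tau\mapsto b_{k,\tau}$ is a continuous one-parameter subgroup of every $\cA_h$. Conjugations of this kind go back to Eliasson~\cite{Eliasson92,Eliasson02}.

\begin{lemma}\label{l:b}
The following properties hold:
\begin{enumerate}[\textup{(}i\textup{)}]
\item $\|b_{k,\tau}-I\|_h\le2|\tau|e^{2\pi|k|h}$ if $|\tau|\le1$;
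\item with $u=qk\cdot\alpha/2$,
\[
(b_{k,\tau}*R_\rho)_q(x)=R_{k\cdot x/2}\,R_u\,g(\tau)\,R_{q\rho-u}\,g(-\tau)\,R_{-k\cdot x/2};
\]
\item $\|b_{k,\tau}*R_\rho-R_\rho\|_h\le2\pi e^{2|\tau|}e^{2\pi|k|h}\,\|2\rho-k\cdot\alpha\|_\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $S_h$ we have $\|R_{\pm k\cdot z/2}\|\le e^{\pi|k|h}$, which gives~(i). Property~(ii) follows from~\eqref{iterate}, since rotations commute. For~(iii), take $q=1$ in~(ii), and write $R_{\rho-u}=\pm R_\epsilon$ with $|\epsilon|=\frac12\|2\rho-k\cdot\alpha\|_\T$. Then
\[
R_ug(\tau)R_{\rho-u}g(-\tau)-R_\rho=\pm R_u\bigl(g(\tau)(R_\epsilon-I)g(-\tau)-(R_\epsilon-I)\bigr)
\]
has norm at most $4\pi|\epsilon|e^{2|\tau|}$. Now conjugate by $R_{k\cdot z/2}$.
\end{proof}

Thus, at a strong resonance, $b_{k,\tau}$ hardly moves $R_\rho$. The next lemma provides a time at which $\tau$ nevertheless becomes visible.

\begin{lemma}\label{l:time}
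There is a constant $c_0=c_0(\alpha,\rho)$ such that, for every non-zero $k\in\Z^d$, some integer $q\ge1$ satisfies
\[
\max\bigl\{\dist(q\alpha,\Z^d),\ \|q\rho\|_\T,\ \|qk\cdot\alpha/2-1/4\|_\T\bigr\}\le c_0/|k|.
\]
\end{lemma}

\begin{proof}
The closure $K$ of $\{\,(q\alpha/2,q\rho)\mid q\ge1\,\}$ in $\T^{d+1}$ is a subgroup, and it projects onto $\T^d$ by Kronecker's theorem. So its Lie algebra projects onto $\R^d$, and there is a linear form $f$ such that $(v,f(v))$ represents a point of $K$ for every $v\in\R^d$. Choose $v$ with $k\cdot v=1/4$ and $|v_i|\le1/(4|k|)$ for all $i$. Then choose $q$ so that $(q\alpha/2,q\rho)$ is within $|k|^{-2}$ of $(v,f(v))$ in $\T^{d+1}$.
\end{proof}

Two $\SL(2,\R)$ cocycles $A$ and $A'$ are \emph{Lyapunov equivalent} if $A'_n(0)=C_nA_n(0)C_0^{-1}$ for all $n\ge0$, where the matrices $C_n\in\GL(2,\R)$ and their inverses are bounded. Two $\SU(2)$ skew products are \emph{spectrally isomorphic} if their Koopman operators, for the Haar measure of $\T^d\times\SU(2)$, are unitarily equivalent. Each of the relations (a)--(d) of Theorem~\ref{t:general} contains continuous conjugacy.

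\begin{defn}\label{d:separated}
A pair of continuous cocycles $(A,A')$ is \emph{separated} if there are positive integers $q_j$ such that $q_j\alpha\to0$ in $\T^d$ and, uniformly on $\T^d$:
\begin{enumerate}[(i)]
\item $A_{q_j}\to I$; and
\item $\|A'_{q_j}\|\to\infty$ if $G=\SL(2,\R)$, or $A'_{q_j}\to-I$ if $G=\SU(2)$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{l:separated}
A separated pair belongs to none of the relations \textup{(a)--(d)} of Theorem~\ref{t:general}.
\end{lemma}

\begin{proof}
(a) If $A'=B*A$ almost everywhere, with $B$ measurable, then $B(\cdot+q_j\alpha)\to B$ in measure. So $A'_{q_j}\to I$ in measure by~\eqref{iterate}, which contradicts Definition~\ref{d:separated}-(ii).

(b) Lyapunov equivalence would make the sequence $A'_{q_j}(0)$ bounded.

(c) The $q_j$-th powers of the skew product of $A$ tend uniformly to the identity. This property passes to any topologically conjugate homeomorphism of a compact metric space. The projective maps defined by $A'_{q_j}(0)$ would then tend uniformly to the identity, and these matrices would be bounded.

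(d) The $q_j$-th powers of the Koopman operator of $A$ tend strongly to the identity. Those of $A'$ tend strongly to the operator induced by $(x,y)\mapsto(x,-y)$, which is not the identity.
\end{proof}

\section{Resonant cocycles}\label{s:resonant}

Let $h$, $\rho$, $\cA$, $\Gamma$, $\cX$ and $\cC$ be as in Theorem~\ref{t:general}. That theorem will follow from Propositions~\ref{p:turbulent} and~\ref{p:E_1} once a suitable map $\Phi:P\to\cC$ is constructed.

The group $\Gamma$ is open and closed in $\cA$, so it contains every $b_{k,\tau}$. It acts by homeomorphisms on the Polish space $\cX$, and the orbit of $R_\rho$ is dense. Fix a complete metric on $\cX$. Since $\cC$ is Borel and non-meager, there are a non-empty open set $V^\emptyset$ and dense open sets $O_j$ of $\cX$ such that
\[
V^\emptyset\cap\bigcap_jO_j\subseteq\cC.
\]
Choose $B^\emptyset\in\Gamma$ with $B^\emptyset*R_\rho\in V^\emptyset$.

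Take $a=4\pi h$ and $\ell_j=(j+\frac12)\pi$. The numbers $\kappa_j$, and with them the sets $T_j$, are chosen inductively. Let $P_j=T_1\times\dots\times T_j$ and $P_0=\{\emptyset\}$. Suppose that, for each $s\in P_{j-1}$, we have an element $B^s\in\Gamma$ and an open neighborhood $V^s$ of $A^s:=B^s*R_\rho$ in $\cX$. Stage $j$ has three steps.

\emph{Step 1.} Choose $M_j\ge e^{\ell_j}$ that bounds the $C^j$ norms of the finitely many maps $B^s$. If $\cA=\cA_h$, let it also bound the norms $\|B^s\|_h$.

\emph{Step 2.} Since $\delta(\alpha,\rho)>2\pi h$, there is a sequence of vectors $k$, with $|k|\to\infty$, along which $e^{2\pi|k|h}\|2\rho-k\cdot\alpha\|_\T\to0$. Along it, $b_{k,\tau}*R_\rho\to R_\rho$ in $\cA$, uniformly for $\tau\in[0,\ell_j]$, by Lemma~\ref{l:b}-(iii). So we can choose $k_j\in\Z^d$ such that
\begin{equation}\label{kappa}
\kappa_j:=|k_j|\ge e^{M_j}
\end{equation}
and, for all $s\in P_{j-1}$ and $\tau\in[0,\ell_j]$,
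\[
\widetilde A^{s,\tau}:=(B^sb_{k_j,\tau})*R_\rho\in V^s.
\]
Note that $\kappa_j\ge j^2$. This determines $T_j$. Let $q_j$ be given by Lemma~\ref{l:time} for $k=k_j$.

\emph{Step 3.} For $(s,\tau)\in P_j$, let $U^{s,\tau}$ be the open set of those $A\in V^s$ such that
\[
\sup_{x\in\T^d}\|A_{q_j}(x)-\widetilde A^{s,\tau}_{q_j}(x)\|<e^{-\kappa_j}.
\]
The sets $(B^sb_{k_j,\tau})^{-1}*U^{s,\tau}$ are open neighborhoods of $R_\rho$, and the sets $(B^sb_{k_j,\tau})^{-1}*O_j$ are open and dense. There are finitely many of each, so the intersection of all of them is open and non-empty. It contains $D_j*R_\rho$ for some $D_j\in\Gamma$. Put
\[
B^{s,\tau}=B^s\,b_{k_j,\tau}\,D_j.
\]
Then $A^{s,\tau}:=B^{s,\tau}*R_\rho$ lies in $U^{s,\tau}\cap O_j$. Choose an open neighborhood $V^{s,\tau}$ of it, of diameter less than $2^{-j}$, whose closure is contained in $U^{s,\tau}\cap O_j$. This completes stage $j$. There is no bound on the size of $D_j$. What matters is that it is the same for all $(s,\tau)$, and that it is chosen before $k_{j+1}$.

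For $t\in P$, write $t|j=(t_1,\dots,t_j)$, and let
\[
\Phi(t)=A^t=\lim_jA^{t|j}.
\]
This is the only point of $\bigcap_jV^{t|j}$. Hence $\Phi$ is a continuous map of $P$ into $\cC$. Put
\[
u_j=q_jk_j\cdot\alpha/2,\qquad w_j=q_j\rho-u_j,\qquad m_j(\tau)=R_{u_j}g(\tau)R_{w_j}g(-\tau).
\]
By Step~3, \eqref{iterate} and Lemma~\ref{l:b}-(ii), with $s=t|(j-1)$,
\begin{equation}\label{reading}
A^t_{q_j}(x)=B^s(x+q_j\alpha)\,R_{k_j\cdot x/2}\,m_j(t_j)\,R_{-k_j\cdot x/2}\,B^s(x)^{-1}+O(e^{-\kappa_j}).
\end{equation}
Here and below, implied constants do not depend on $j$ or on $x\in\T^d$. Lemma~\ref{l:time} gives, modulo $1$,
\begin{equation}\label{u,w}
u_j=\tfrac14+O(1/\kappa_j),\qquad w_j=-\tfrac14+O(1/\kappa_j).
\end{equation}
In the next three proofs, $s=t|(j-1)$ and $s'=t'|(j-1)$.

\begin{lemma}\label{l:close}
Let $t,t'\in P$ and $c>0$ be such that $|t_j-t'_j|\le e^{-c\kappa_j}$ for all large $j$.
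\begin{enumerate}[\textup{(}i\textup{)}]
\item If $c>2\pi h$, then $A^t$ and $A^{t'}$ are conjugate by an element of $\cA$.
\item If $\cA=\cA_h$, then $A^t$ and $A^{t'}$ are analytically conjugate.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $C_j=B^{t'|j}(B^{t|j})^{-1}$ satisfies $C_j*A^{t|j}=A^{t'|j}$. The factors $D_j$ cancel in it, so
\[
C_j-C_{j-1}=B^{s'}\,(b_{k_j,t'_j-t_j}-I)\,(B^s)^{-1}.
\]
Choose $h'\in(0,h]$ with $\eta:=c-2\pi h'>0$, taking $h'=h$ in case~(i). By Lemma~\ref{l:b}-(i), the middle factor has norm at most $2e^{-\eta\kappa_j}$ on $S_{h'}$ for large $j$. If $\cA=\cA_h$, it follows that
\[
\|C_j-C_{j-1}\|_{h'}\le2M_j^2e^{-\eta\kappa_j}.
\]
These bounds are summable, because $M_j\le\ln\kappa_j$ and $\kappa_j\ge j^2$. So $C_j$ converges in $\cA_{h'}$. If $\cA=C^\infty(\T^d,G)$, then the Cauchy estimates and the Leibniz rule give the same bound for the $C^r$ norm when $j\ge r$, up to a constant independent of $j$. So $C_j$ converges in $\cA$. In both cases, the limit conjugates $A^t$ to $A^{t'}$.
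\end{proof}

\begin{lemma}\label{l:far}
If $t_j=0$ and $t'_j=\ell_j$ for infinitely many $j$, then the pair $(A^t,A^{t'})$ is separated.
\end{lemma}

\begin{proof}
For $\tau\in[0,\ell_j]$ we have $\|g(\pm\tau)\|\le M_j$. So, by~\eqref{u,w},
\[
m_j(\tau)=Jg(\tau)J^{-1}g(-\tau)+O(M_j^2/\kappa_j)=g(-2\tau)+O(M_j^2/\kappa_j).
\]
Also $B^s(x+q_j\alpha)=B^s(x)+O(M_j/\kappa_j)$, by Step~1 and Lemma~\ref{l:time}. Therefore~\eqref{reading} becomes
\[
A^t_{q_j}(x)=B^s(x)\,b_{k_j,-2t_j}(x)\,B^s(x)^{-1}+O(M_j^4/\kappa_j),
\]
and similarly for $t'$. The error tends to $0$ by~\eqref{kappa}. Restrict $j$ to the indices in the statement. Then $A^t_{q_j}\to I$ uniformly. If $G=\SU(2)$, then $g(-2\ell_j)=-I$, and so $A^{t'}_{q_j}\to-I$ uniformly. If $G=\SL(2,\R)$, then the trace of $A^{t'}_{q_j}$ is $2\cosh2\ell_j+o(1)$, and so its norm tends to infinity uniformly. Finally, $q_j\alpha\to0$ by Lemma~\ref{l:time}.
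\end{proof}

\begin{lemma}\label{l:rate}
Let $\cA=\cA_h$ and $t,t'\in\prod_j\{0,\tau_j\}$. If $A^t$ and $A^{t'}$ are analytically conjugate, then there is $c>0$ such that $|t_j-t'_j|\le e^{-c\kappa_j}$ for all large $j$.
\end{lemma}

\begin{proof}
Let $C*A^t=A^{t'}$, with $C\in\cA_{h'}$ for some $h'\in(0,h]$. Implied constants may now depend on $C$. By symmetry, it is enough to consider the indices $j$ with $t_j=0$ and $t'_j=\tau_j$. Let $F=(B^{s'})^{-1}CB^s$, so that $\|F\|_{h'}=O(M_j^2)$. Since $m_j(0)=R_{q_j\rho}$, equations~\eqref{iterate} and~\eqref{reading} give
\begin{equation}\label{compare}
R_{k_j\cdot x/2}\,m_j(\tau_j)\,R_{-k_j\cdot x/2}=F(x+q_j\alpha)R_{q_j\rho}F(x)^{-1}+O(M_j^2e^{-\kappa_j}).
\end{equation}
We compare the Fourier coefficients of index $k_j$. By~\eqref{Fourier}, that of the right hand side is
\begin{equation}\label{right}
O\bigl(M_j^4e^{-2\pi h'\kappa_j}+M_j^2e^{-\kappa_j}\bigr).
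\end{equation}

For the left hand side, use $R_w=\cos(2\pi w)I+\sin(2\pi w)J$ and
\[
g(\tau)Jg(-\tau)=g(2\tau)J=\cosh(2\sigma\tau)J+\sinh(2\sigma\tau)HJ.
\]
They show that $m_j(\tau_j)=X_j+\gamma_jR_{u_j}HJ$, where $X_j$ is a linear combination of $I$ and $J$, and
\[
\gamma_j=\sin(2\pi w_j)\sinh(2\sigma\tau_j).
\]
The matrix $X_j$ commutes with rotations, and $HJR_{-\theta}=R_\theta HJ$. Hence the left hand side of~\eqref{compare} equals $X_j+\gamma_jR_{u_j+k_j\cdot x}HJ$. Its Fourier coefficient of index $k_j$ is
\[
\gamma_j\,e^{2\pi iu_j}\,\frac{I-iJ}{2}\,HJ,
\]
which has norm $|\gamma_j|$. By~\eqref{u,w}, and because $\tau_j\to0$, we have $|\gamma_j|\ge\tau_j$ for large $j$. So $\tau_j$ is bounded by~\eqref{right}. Since $M_j\le\ln\kappa_j$, any positive $c<\min\{2\pi h',1\}$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
A relation as in~(i) satisfies Hypothesis~\ref{h:turbulent}-(i) by Lemma~\ref{l:close}-(i), since $a=4\pi h$. It satisfies Hypothesis~\ref{h:turbulent}-(ii) by Lemmas~\ref{l:far} and~\ref{l:separated}. If $\cA=\cA_h$, then analytic conjugacy satisfies Hypothesis~\ref{h:E_1} by Lemmas~\ref{l:close}-(ii) and~\ref{l:rate}. Apply Propositions~\ref{p:turbulent} and~\ref{p:E_1}.
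\end{proof}

\begin{cor}\label{c:SU2}
For almost every $\alpha\in\T$, the following holds on every non-meager Borel subset of $C^\infty(\T,\SU(2))$. No equivalence relation between smooth conjugacy and spectral isomorphism is classifiable by countable structures. In particular, this applies to measure theoretic isomorphism of the skew products.
\end{cor}

\begin{proof}
The numbers $\rho$ with $\delta(\alpha,\rho)=\infty$ form a dense $G_\delta$ set, because the sets
\[
\bigcup_{|k|\ge n}\{\,\rho\mid\|2\rho-k\alpha\|_\T<e^{-n|k|}\,\}
\]
are open and dense. Take one of them, and let $\Gamma=\cA=C^\infty(\T,\SU(2))$. Since $R_{kx}*R_\rho=R_{\rho+k\alpha}$, the closed invariant set $\cX$ contains all constant rotations. So it contains all constants, and hence all reducible cocycles. For almost every $\alpha$, these are dense in $\cA$ by Krikorian's theorem~\cite{Krikorian}. Thus $\cX=\cA$, and Theorem~\ref{t:general} applies.
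\end{proof}

\section{Schr\"odinger cocycles and differential systems}\label{s:equations}

The Schr\"odinger cocycle with energy $\lambda$ and potential $v:\T^d\to\R$ is
\[
A^{\lambda,v}=\begin{pmatrix}\lambda-v&-1\\1&0\end{pmatrix}.
\]

\begin{prop}\label{p:Schrodinger}
Let $\rho\in(0,\frac12)$ satisfy $\rho\ne\frac14$ and $\delta(\alpha,\rho)>2\pi h$, and let $\lambda=2\cos2\pi\rho$. For every $\epsilon>0$, the conclusions of Theorem~\ref{t:general} for $G=\SL(2,\R)$ and $\cA=\cA_h$ hold on the set of cocycles $A^{\lambda,v}$ with $\|v\|_h<\epsilon$.
\end{prop}

\begin{proof}
Take $\Gamma=\cA_h$. The constant $A^{\lambda,0}$ is conjugate to $R_\rho$, so it lies in $\cX$. For $A=(a_{mn})\in\cA_h$, consider the equation
\[
\varphi(x+\alpha)\bigl(a_{21}\varphi+a_{22}\bigr)(x)-\bigl(a_{11}\varphi+a_{12}\bigr)(x)=1,
\]
where $\varphi$ is in the real Banach algebra of functions that are continuous on $S_h$, holomorphic inside and real on $\T^d$. It holds for $A=A^{\lambda,0}$ and $\varphi=0$. The derivative in $\varphi$ at that point is multiplication by $-\lambda\ne0$. By the implicit function theorem, there is a solution $\varphi$ depending continuously on $A$ near $A^{\lambda,0}$.

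Let $f$ be the column vector with entries $\varphi$ and $1$, and let $B(x)^{-1}$ be the matrix with columns $-A(x-\alpha)f(x-\alpha)$ and $f(x)$. The equation says that $\det B=1$. The second column of $B*A$ has entries $-1$ and $0$, so $B*A=A^{\lambda,v}$ for some $v$. This $v$ depends continuously on $A$ and vanishes when $A=A^{\lambda,0}$. Thus $A\mapsto B*A$ sends a neighborhood $\cC$ of $A^{\lambda,0}$ in $\cX$ continuously into the set in the statement, and it preserves conjugacy classes. Its composition with $\Phi$ still satisfies Hypotheses~\ref{h:turbulent} and~\ref{h:E_1}.
\end{proof}

Now consider the systems of Floquet's original setting with quasi-periodic coefficients,
\begin{equation}\label{ODE}
y'(r)=A(x+r\alpha)\,y(r),\qquad r\in\R.
\end{equation}
Here $d\ge2$, only the coordinates of $\alpha$ are required to be rationally independent, and $A$ maps $\T^d$ into the Lie algebra of $G$. Conjugation is given by $B*A=(\partial_\alpha B)B^{-1}+BAB^{-1}$. The number $\delta(\alpha,\rho)$ is defined with $|2\rho-k\cdot\alpha|$ in place of $\|2\rho-k\cdot\alpha\|_\T$. The relations (a)--(d) refer to the corresponding flows; thus~(b) is equivalence under Lyapunov transformations, also called kinematic similarity. Let $\Gamma$ be the group of maps $\T^d\to G$ with an entire extension, and let $\cX$ be the closure of $\Gamma*(2\pi\rho J)$ for the norm $\|\cdot\|_h$.

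\begin{prop}\label{p:ODE}
Suppose that $\delta(\alpha,\rho)>2\pi h$, and let $\cC\subseteq\cX$ be a non-meager Borel set of systems~\eqref{ODE}. No relation on $\cC$ between analytic conjugacy and one of the relations \textup{(a)--(d)} is classifiable by countable structures. Moreover, analytic conjugacy on $\cC$ is not Borel reducible to the orbit relation of any Polish group action.
\end{prop}

\begin{proof}
For real $q\ge0$, let $A_q(x)$ be the value at time $q$ of the fundamental solution of~\eqref{ODE}. It depends continuously on $A$ and satisfies~\eqref{iterate}. So Lemma~\ref{l:b}-(ii) holds with the constant $2\pi\rho J$ in place of the cocycle $R_\rho$. Differentiating at $q=0$ gives
\[
b_{k,\tau}*(2\pi\rho J)-2\pi\rho J=\pi(2\rho-k\cdot\alpha)\,R_{k\cdot x/2}\bigl(g(\tau)Jg(-\tau)-J\bigr)R_{-k\cdot x/2},
\]
which yields the estimate of Lemma~\ref{l:b}-(iii). Lemmas~\ref{l:time} and~\ref{l:separated} hold for real times, with the same proofs.

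The construction of Section~\ref{s:resonant} only needs that $\Gamma\subseteq\cA_h$ contains the maps $b_{k,\tau}$ and acts by homeomorphisms on $\cX$, with the orbit of the initial constant dense. This is true here. In Lemma~\ref{l:close}, the derivatives of $C_j$ also converge uniformly on $\T^d$, so the limit is again a conjugacy. Lemmas~\ref{l:far} and~\ref{l:rate} use only~\eqref{iterate} and~\eqref{reading} and the estimates of the construction, and are unchanged.
\end{proof}

\section{One-frequency cocycles}\label{s:hyperbolic}

In this section $d=1$ and $G=\SL(2,\R)$, and Theorem~\ref{t:one} is proved. Let $\cK_n$ be the set of cocycles that extend holomorphically, with norm at most $n$, to $|\im z|<2/n$. It is compact for uniform convergence on $\T$, and convergence in $\cK_n$ is locally uniform on that strip. The analytic cocycles form the $\sigma$-compact space $\bigcup_n\cK_n$. Analytic conjugacy $E$ is $\sigma$-compact too, being the union of the images of the sets $\cK_n\times\cK_m$ under $(A,B)\mapsto(A,B*A)$.

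The function
\[
L_A(y)=\lim_{q\to\infty}\frac1q\int_\T\ln\|A_q(x+iy)\|\,dx
\]
is non-negative, even and convex, and $A$ is subcritical when it vanishes near $0$. The following facts hold for every irrational $\alpha$.
\begin{enumerate}[(F1)]
\item $L_A(y)$ is continuous in $A$, for locally uniform convergence on a strip containing the circle $\im z=y$ \cite{BJ,JKS}.
\item $L_A$ is piecewise affine, with slopes in $2\pi\Z$ \cite[Theorem~5]{Avila15}.
\item If $L_A$ is positive and affine on an open interval, then $A$ is uniformly hyperbolic on each circle $\im z=y$ with $y$ in that interval \cite[Theorem~6]{Avila15}. Its unstable and stable directions depend holomorphically on $z$.
\end{enumerate}
The rotation number of cocycles homotopic to a constant is continuous, and a conjugation of degree $m$ adds $m\alpha$ to it~\cite{Herman}.

\begin{proof}[Proof of Theorem~\ref{t:one}-\textup{(i)}]
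Choose $h>0$ with $2\pi h<\delta(\alpha,\rho)$, and let $\Gamma\subseteq\cA_h$ be the open subgroup of maps of degree zero. Every $A\in\Gamma*R_\rho$ has rotation number $\rho$, and $L_A=0$ on $(-h,h)$. Both properties pass to the closure $\cX$, the second by~(F1). So $\cX\subseteq\cS_\rho$, and Theorem~\ref{t:general} applies with $\cC=\cX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}-\textup{(ii)}]
By \cite[Theorem~1.2]{GYZ}, each $A\in\cS_\rho$ is reducible by an analytic map with values in $\PSL(2,\R)$; when $2\rho\in\Z\alpha+\Z$, see also \cite{Eliasson92,Avila23}. If that map does not lift to $\SL(2,\R)$, its product with $R_{x/2}$ does. So $A$ is conjugate to $C$ or to $R_{(x+\alpha)/2}CR_{-x/2}$, where $C$ is a rotation or one of the four matrices $\pm\left(\begin{smallmatrix}1&\pm1\\0&1\end{smallmatrix}\right)$. If $C$ is a rotation, both cocycles are constant rotations. Comparing rotation numbers then shows that $A$ is conjugate to $R_\rho$.
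\end{proof}

For part~(iii), only $\delta(\alpha,0)=0$ is assumed; by Proposition~\ref{p:diagonal}, this is the optimal condition. Let
\[
\cN_n=\{\,A\in\cK_n\mid L_A\text{ is affine on }[0,3/(2n)]\text{ and }L_A(1/n)>0\,\}.
\]
By convexity, the first condition is one linear equation among the values of $L_A$ at $0$, $1/n$ and $3/(2n)$. So $\cN_n$ is $\sigma$-compact by~(F1). By~(F2), $\bigcup_n\cN_n$ is the set of cocycles that are not subcritical.

\begin{lemma}\label{l:intertwiner}
Let $y\in\R$, $\omega,\omega'\in\Z$ and $\mu,\mu'\in\C^\times$ be such that $p(x)=\mu e^{-2\pi i\omega(x+iy)}$ and $p'(x)=\mu'e^{-2\pi i\omega'(x+iy)}$ have modulus greater than $1$. Let $Q:\T\to\SL(2,\C)$ be continuous, with
\[
Q(x+\alpha)\Delta(p(x))=\Delta(p'(x))Q(x).
\]
Then $\omega'=\omega$, and there are $c\in\C^\times$ and $m\in\Z$ such that $\mu'=\mu e^{2\pi im\alpha}$ and $Q(x)=\Delta(ce^{2\pi imx})$.
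\end{lemma}

\begin{proof}
The moduli of $p$ and $p'$ are constant. Translation by $\alpha$ multiplies the moduli of the off-diagonal entries of $Q$ by $|pp'|^{\pm1}\ne1$, so those entries vanish. Hence $Q=\Delta(\psi)$, with $\psi(x+\alpha)/\psi(x)=p'(x)/p(x)$. Comparing degrees gives $\omega'=\omega$. Then $\psi$ is a continuous eigenfunction of the rotation, and so $\psi=ce^{2\pi imx}$.
\end{proof}

The invariant in the next proof is a space of boundary values, in the manner of the Grassmannian model of loop groups~\cite{SegalWilson}.

\begin{prop}\label{p:N_n}
The restriction of $E$ to $\cN_n$ is Borel reducible to $E_0$.
\end{prop}

\begin{proof}
Let $y=1/n$, and let $\Omega$ be the annulus $0<\im z<3/(2n)$. A \emph{frame} of $A\in\cN_n$ is a triple $(\omega,\mu,Z)\in\Z\times\C^\times\times C(\T,\SL(2,\C))$ such that $|\mu|e^{2\pi\omega y}>1$ and
\begin{equation}\label{frame}
A(z)Z(z)=Z(z+\alpha)\Delta(\mu e^{-2\pi i\omega z})
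\end{equation}
on the circle $\im z=y$, which we identify with $\T$. The group $\Lambda=\C^\times\times\Z$ acts on the frames of $A$ by
\[
(c,m)\cdot(\omega,\mu,Z)=\bigl(\omega,\mu e^{2\pi im\alpha},Z\Delta(ce^{2\pi imx})^{-1}\bigr).
\]

\begin{claim}\label{cl:frames}
The frames of $A$ form one orbit of $\Lambda$. Each of them extends holomorphically to $\Omega$, where it satisfies~\eqref{frame} and $|\mu e^{-2\pi i\omega z}|>1$.
\end{claim}

By~(F3), the unstable and stable directions form holomorphic line bundles over $\Omega$, and such bundles are trivial. So there is a holomorphic $Z:\Omega\to\SL(2,\C)$ whose columns span these directions, in this order. Then $A(z)Z(z)=Z(z+\alpha)\Delta(p(z))$, where $p=e^{-2\pi i\omega z}e^f$ for some $\omega\in\Z$ and some holomorphic $f$ on $\Omega$. Since $\delta(\alpha,0)=0$, Fourier series give a holomorphic $\psi$ on $\Omega$ such that $f(z)-\psi(z+\alpha)+\psi(z)$ is constant. Replacing $Z$ with $Z\Delta(e^\psi)$ yields~\eqref{frame} on $\Omega$. The multiplier has constant modulus on each horizontal circle, and this modulus exceeds $1$ because the first column is unstable. By Lemma~\ref{l:intertwiner}, every other frame is in the orbit of this one. Claim~\ref{cl:frames} is proved.

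Let $\cH\subseteq C(\T,\C^2)$ consist of the restrictions to $\im z=y$ of the maps $S_y\to\C^2$ that are continuous, holomorphic inside and real on $\T$. By reflection and the maximum principle, $\cH$ is a closed real subspace. Let $\mathcal F$ be the standard Borel space of closed subsets of $C(\T,\C^2)$. To a frame, attach
\[
(\omega,\mu,W)\in\Z\times\C^\times\times\mathcal F,\qquad W=Z^{-1}\cH.
\]
This assignment is Borel. It is equivariant for the Borel action
\[
(c,m)\cdot(\omega,\mu,W)=\bigl(\omega,\mu e^{2\pi im\alpha},\Delta(ce^{2\pi imx})W\bigr).
\]

\begin{claim}\label{cl:complete}
Two cocycles $A,A'\in\cN_n$ are analytically conjugate if and only if their triples $(\omega,\mu,W)$ and $(\omega',\mu',W')$ are in the same orbit of $\Lambda$.
\end{claim}

If they are in the same orbit, choose frames for which the triples are equal. Then $B=Z'Z^{-1}$ satisfies $B\cH=\cH$. Applying this to constant vectors shows that $B$ extends to $S_y$, holomorphically inside and with real values on $\T$. The identities $\det B=1$ and $B(z+\alpha)A(z)=A'(z)B(z)$ hold on the circle $\im z=y$, and hence on all of $S_y$. So $A'=B*A$.

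Conversely, let $A'=B*A$, with $B$ analytic. Then $Q=Z'^{-1}BZ$ is holomorphic on a thin annulus $0<\im z<y'$. By Lemma~\ref{l:intertwiner}, applied on one circle of that annulus, $\omega'=\omega$, $\mu'=\mu e^{2\pi im\alpha}$ and $Q(z)=\Delta(ce^{2\pi imz})$. So $B=Z'QZ^{-1}$ extends holomorphically to $\Omega$, and by reflection to $|\im z|<3/(2n)$. The same is true of $B^{-1}$. Therefore $B\cH=\cH$ and $W'=Z'^{-1}B\cH=QW$. This proves Claim~\ref{cl:complete}.

The pairs formed by a cocycle and one of its frames make up a Borel set, whose sections are non-empty and $\sigma$-compact by Claim~\ref{cl:frames}. The Arsenin--Kunugui theorem gives a Borel choice of frame. By Claim~\ref{cl:complete}, this reduces $E$ on $\cN_n$ to the orbit relation of a Borel action of $\Lambda$, which is Borel reducible to $E_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}-\textup{(iii)}]
Since $E$ and $\cN_n$ are $\sigma$-compact, so is the saturation of $\cN_n$. By the Arsenin--Kunugui theorem, some Borel map sends each cocycle in this saturation to a conjugate one in $\cN_n$. Partition the cocycles that are not subcritical according to the least $n$ such that their class meets $\cN_n$. The pieces are Borel and invariant, and $E$ is Borel reducible to $E_0$ on each of them by Proposition~\ref{p:N_n}. A countable disjoint union of copies of $E_0$ is Borel reducible to $E_0$. This gives one reduction.

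For the other, consider the cocycles $R_{x+\theta}$, with $\theta\in\T$. They have $L_A(y)=2\pi|y|$, so they all lie in $\cN_n$ for large $n$. They have constant frames with $\omega=1$ and $\mu=e^{-2\pi i\theta}$. By Claim~\ref{cl:complete}, if $R_{x+\theta}$ and $R_{x+\theta'}$ are conjugate, then $\theta'-\theta\in\Z\alpha+\Z$. The converse holds because $R_{mx}*R_{x+\theta}=R_{x+\theta+m\alpha}$. So the orbit relation of the rotation by $\alpha$, and with it $E_0$, is Borel reducible to $E$ on these cocycles.
\end{proof}

\begin{rem}
The constant $2\pi h$ in Theorem~\ref{t:general} is sharp for analytic $\SL(2,\R)$ cocycles with one Diophantine frequency. Indeed, let $\delta(\alpha,\rho)<2\pi h$, and let $\Gamma$ be the subgroup of $\cA_h$ of maps of degree zero. Every element of $\cX$ then has rotation number $\rho$ and is subcritical on $|\im z|<h$, so it is reducible by \cite[Theorem~1.2]{GYZ}. The borderline case $\delta(\alpha,\rho)=2\pi h$ on a fixed strip is not treated here; it plays no role in Theorem~\ref{t:one}.
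\end{rem}

\end{document}
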